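\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Lempert theorem and the complex crown}
\author{Claude}
\date{Autonomous unpublished manuscript}

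\begin{abstract}
We prove that the Carath\'eodory distance equals the Lempert function in the complex crown of every Riemannian symmetric space of noncompact type, and in each invariant Stein subdomain containing the symmetric space. We also decide which crowns have convex or $\CC$-convex models. In particular, the unit ball of the real structured singular value has the Lempert property for matrices of all sizes, although from size $4\times3$ on it cannot be exhausted by domains biholomorphic to $\CC$-convex ones.
\end{abstract}

\maketitle

\section{Introduction and main results}

A complex manifold $D$ has the \emph{Lempert property} if its Carath\'eodory distance $c_D$ equals its Lempert function $\tilde k_D$. Lempert established this for convex domains \cite{Lem81} and for strongly linearly convex ones \cite{Lem84}. The problem of $\mu$-synthesis for $2\times2$ matrices then produced examples which cannot be exhausted by domains biholomorphic to convex ones, namely the symmetrized bidisc (see \cite{AY}, \cite{Cos}) and the tetrablock (see \cite{AWY}, \cite{EKZ}).

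Edigarian, Kosi\'nski and Zwonek asked in \cite{EKZ} whether $\CC$-convexity lies behind the latter example. (A domain in $\CC^n$ is \emph{$\CC$-convex} if its non-empty intersections with complex lines are connected and simply connected.) It does \cite{Zw}. In fact both domains, as well as the pentablock and the hexablock, are exhausted by strongly linearly convex domains (see \cite{PZ}, \cite{Ed}), so they all fall under Lempert's second theorem. Here we prove the Lempert property for a classical family of domains, one for each real semisimple Lie algebra, for which no such explanation is possible in general.

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra without compact factors. Let $G_\CC$ be the simply connected group with Lie algebra $\fg_\CC$, and let $G$, $K$, $K_\CC$ be its connected subgroups corresponding to $\fg$, $\fk$, $\fk_\CC$. The symmetric space $X=G/K$ is a totally real submanifold of maximal dimension in the Stein manifold $G_\CC/K_\CC$, whose base point we denote by $o$. Put
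$$
\Omega:=\{Y\in\fp:\ \operatorname{spec}(\ad Y)\subset(-\pi/2,\pi/2)\},\qquad \Xi:=G\exp(i\Omega)\cdot o .
$$
The domain $\Xi$, introduced by Akhiezer and Gindikin \cite{AG}, is the \emph{complex crown} of $X$. It is Stein and Kobayashi hyperbolic, and it is the maximal Grauert domain of $X$ (see \cite{BHH}). It is the natural domain for the analytic continuation of spherical representations (see \cite{KS}, \cite{KO}). Apart from explicit exceptions, it is also the cycle space of every flag domain of $G$ (see \cite{FHW}).

\begin{thm}\label{thm:main}
Let $D$ be a $G$-invariant Stein domain with $X\subset D\subset\Xi$. Then $c_D=\tilde k_D$, and any two points of $D$ lie on a complex geodesic.
\end{thm}

This applies to $\Xi$ itself and to the Grauert tubes over $X$ of all admissible radii. For a flat symmetric space the analogous statement follows from Lempert's theorem, because a pseudoconvex tube domain is convex. Our second result shows that no similar reduction exists here. We say that $\Xi$ is \emph{exhausted} by domains of some class if each compact subset lies in a subdomain of that class. Let $\Sigma$ be the restricted root system of $\fg$, with the conventions $A_1=C_1$, $B_2=C_2$, $D_3=A_3$.

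\begin{thm}\label{thm:models}
Let $\fg$ be simple.
\begin{enumerate}
\item[(a)] If $\Sigma$ is of type $C_n$ or $BC_n$, $n\geq1$, then $\Xi$ is biholomorphic to a convex domain.
\item[(b)] If $\Sigma$ is of type $A_n$, $n\ge2$, then $\Xi$ is biholomorphic to a $\CC$-convex domain, but it cannot be exhausted by domains biholomorphic to convex ones.
\item[(c)] If $\Sigma$ is of type $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$, then $\Xi$ cannot be exhausted by domains biholomorphic to $\CC$-convex ones.
\end{enumerate}
\end{thm}

Part (a) is known, since these crowns are Hermitian symmetric (see \cite{BHH}, \cite{KS}). In (b) and (c) nothing is assumed about boundedness, boundary regularity or equivariance of the models.

These results lead back to $\mu$-synthesis. The domain
$$
\MM_{p,q}:=\{Z\in\CC^{p\times q}:\ \det(I-\Delta Z)\neq0\ \text{ for all }\Delta\in\RR^{q\times p},\ \|\Delta\|\le1\}
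$$
is the unit ball of the structured singular value for one full \emph{real} block, the quantity which governs the real stability radius (see \cite{Qiu}).

\begin{thm}\label{thm:mu}
Let $p,q\geq1$ and $p+q\ge3$. Then $\MM_{p,q}$ is biholomorphic to the crown of $\mathfrak{so}(p,q)$, so it has the Lempert property. It can be exhausted by domains biholomorphic to convex ones if and only if $\min(p,q)\le2$. It can be exhausted by domains biholomorphic to $\CC$-convex ones if and only if $\min(p,q)\le2$ or $p=q=3$.
\end{thm}

\section{Definitions, preliminary considerations and a criterion for the Lempert property}

For a complex manifold $D$ and $z,w\in D$ put
\begin{align*}
c_D(z,w)&:=\sup\{\tanh^{-1}|F(w)|:\ F\in\OO(D,\DD),\ F(z)=0\},\\
\tilde k_D(z,w)&:=\inf\{\tanh^{-1}|\zeta|:\ \psi\in\OO(\DD,D),\ \psi(0)=z,\ \psi(\zeta)=w\},
\end{align*}
where $\DD$ is the unit disc. We write $k_D$ for the Kobayashi distance, so $c_D\le k_D\le\tilde k_D$, and $\gamma_D$ for the infinitesimal Carath\'eodory metric. A \emph{complex geodesic} is an analytic disc with a holomorphic left inverse. Our reference for these notions is \cite{JP}. We shall use the following form of Lempert's theorem, due to Dineen, Timoney and Vigu\'e \cite{DTV}: \emph{if $\mathcal C$ is a convex domain in a complex Banach space, then $c_{\mathcal C}=\tilde k_{\mathcal C}$.}

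Both main proofs work with holomorphic connections, which are always assumed to be torsion free. For Theorem~\ref{thm:main} we replace straight segments by the geodesics of the invariant connection of $G_\CC/K_\CC$. For Theorem~\ref{thm:models} we show that the boundary of $\Xi$ leaves almost no freedom in the choice of a connection, so that its curvature cannot be removed.

\begin{defin}
Let $\nabla$ be a holomorphic connection on $D$. A \emph{segment} is an affinely parametrized $\nabla$-geodesic $\sigma:[0,1]\to D$. Via $\sigma\mapsto\sigma'(0)$ the segments form an open set $\mathcal S\subset TD$. We call $D$ \emph{$\nabla$-convex} if the map $\sigma\mapsto(\sigma(0),\sigma(1))$ is a biholomorphism $\mathcal S\to D\times D$. In this case, if $\sigma$ joins $z$ to $w$, we write
$$
m_t(z,w):=\sigma(t),\qquad \Lambda_z(w):=\sigma'(0)\in T_zD .
$$
\end{defin}

Both maps are holomorphic in $(z,w)$. The maps $\Lambda_z$ and $m_t(z,\cdot)$, $t>0$, are injective. The vector $\Lambda_z(w)$ takes over the role of the difference $w-z$ in Lempert's construction of left inverses.

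\begin{prop}\label{prop:crit}
Let $D$ be a $\nabla$-convex domain in a Stein manifold. If the Kobayashi balls of $D$ are relatively compact in $D$, then $c_D=\tilde k_D$.
\end{prop}

\begin{proof}
Let $U'\Subset U$ be open Kobayashi balls with a common centre $a$. Since $k_{D\times D}$ is the maximum of the distances in the factors and $m_t(a,a)=a$, we have $m_t(U\times U)\subset U$. Moreover,
\begin{equation}\label{eq:inside}
m_t(x,y)\in U\qquad\text{for } x\in\bar U,\ y\in U,\ 0<t\le1.
\end{equation}
Indeed, if $U\ni x_j\to x$, then by the implicit function theorem there are $y_j\to y$ with $m_t(x_j,y_j)=m_t(x,y)$ for large $j$.

\emph{Step 1.} We claim that $0\notin\conv\Lambda_x(U)$ for $x\in\partial U$. Suppose the contrary. As $\Lambda_x(U)$ is open, there are $N=2^l$ and $y_1,\dots,y_N\in U$ with $\sum_j\Lambda_x(y_j)=0$. Iterating the symmetric map $m_{1/2}$ we get a holomorphic map $M:D^N\to D$ such that $M(U^N)\subset U$, $M(x,\dots,x)=x$, and the differential of $M$ at $(x,\dots,x)$ is the arithmetic mean. Put
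$$
\Psi_t(y):=M\big(m_t(x,y),m_t(x,y_2),\dots,m_t(x,y_N)\big).
$$
In coordinates centred at $x$, the maps $\Psi_t/t$ converge as $t\to0$, uniformly near $y_1$, to $(\Lambda_x-\Lambda_x(y_1))/N$. The limit has a simple zero at $y_1$. Hence $\Psi_t(y)=x$ for some $t>0$ and $y\in U$. By \eqref{eq:inside} this gives $x\in U$, a contradiction.

\emph{Step 2.} Fix a Hermitian metric on $D$. By Step 1 and compactness there is $\delta>0$ such that $|v|\ge\delta$ whenever $x\in\partial U$ and $v\in\conv\Lambda_x(\overline{U'})$. Let $\mathcal B$ be the Banach space of vector fields continuous on $\bar U$ and holomorphic in $U$, with the supremum norm. Define a holomorphic map $\iota:U'\to\mathcal B$ and a convex domain $\mathcal C\subset\mathcal B$ by
$$
\iota(y)(x):=\Lambda_x(y),\qquad \mathcal C:=\conv\iota(U')+\{V\in\mathcal B:\|V\|<\delta\}.
$$
A field $V\in\mathcal C$ has no zeros on $\partial U$. Its zero set is thus a compact analytic set, hence finite, and the number of zeros counted with multiplicities is locally constant in $V$. The field $\iota(y)$ vanishes only at $y$, where its derivative is $-\id$. So each $V\in\mathcal C$ has exactly one zero $r(V)\in U$, and this zero is simple. By the implicit function theorem $r:\mathcal C\to U$ is holomorphic. As $r\circ\iota=\id$, we obtain
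$$
\tilde k_D(z,w)\le\tilde k_{\mathcal C}(\iota(z),\iota(w))=c_{\mathcal C}(\iota(z),\iota(w))\le c_{U'}(z,w),\qquad z,w\in U'.
$$
By Montel's theorem $c_{U'}\to c_D$ when $U'$ increases to $D$.
\end{proof}

We now fix the notation for the crown. Let $B$ be the Killing form and $\theta$ the Cartan involution, both extended complex linearly. Put $|v|^2:=B(v,\bar v)$ for $v\in\fp_\CC$. By \cite{AG}, the map
\begin{equation}\label{eq:polar}
G\times_K\Omega\ni[g,Y]\mapsto g\exp(iY)\cdot o\in\Xi
\end{equation}
is a diffeomorphism. For a $K$-invariant set $\omega\subset\Omega$ we write $\Xi_\omega:=G\exp(i\omega)\cdot o$. A $K$-invariant function $f$ on $\fp$ defines the function $u_f(g\exp(iY)\cdot o):=f(Y)$ on $\Xi$.

For $z=h\cdot o$, $h\in G_\CC$, put $\theta_z:=\Ad(h)\theta\Ad(h)^{-1}$. The tangent space at $z$ is identified with the $(-1)$-eigenspace $\fp_z=\Ad(h)\fp_\CC$ of $\theta_z$. From now on $\nabla$ is the canonical $G_\CC$-invariant holomorphic connection. Its geodesics are the curves $t\mapsto\exp(tZ)\cdot z$ with $Z\in\fp_z$. Its curvature is $R(v_1,v_2)v_3=-[[v_1,v_2],v_3]$, and invariant tensors are parallel. The differential of the map $\fp_z\ni Z\mapsto\exp(Z)\cdot z$ equals
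\begin{equation}\label{eq:dexp}
\exp(Z)_*\circ\frac{\sinh(\ad Z)}{\ad Z}.
\end{equation}

For a maximal abelian subspace $\fa\subset\fp$ we denote the root spaces by $\fg_\beta$ and the coroots by $H_\beta\in\fa$, so that $\beta(H_\beta)=2$. Then $\fp=\fa\oplus\bigoplus_{\beta>0}\fp_\beta$, where $\fp_\beta:=\{\xi-\theta\xi:\xi\in\fg_\beta\}$.

\section{Proof of Theorem~\ref{thm:main}}

Let $\sigma(t)=\exp(tZ)\cdot z$ be a segment in $\Xi$. By \eqref{eq:polar} we may write $\sigma(t)=h(t)\cdot o$ with $h=g\exp(iY)$, where $Y(t)\in\Omega$ and $g(t)\in G$ is a horizontal lift, that is, $A:=g^{-1}g'\in\fp$. Put $T:=\ad Y$. The vector $v:=\Ad(h)^{-1}Z$ is the $\fp_\CC$-component of
\begin{equation}\label{eq:mc}
h^{-1}h'=e^{-iT}A+\frac{1-e^{-iT}}{T}\,Y',
\end{equation}
so
\begin{equation}\label{eq:v}
v=(\cos T)A+i\,\frac{\sin T}{T}\,Y'.
\end{equation}
The operator $T^2$ on $\fp$ is symmetric, with spectrum in $[0,\pi^2/4)$. Thus $s(T):=\sin(2T)/(2T)$ is positive definite on $\fp$.

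The first lemma strengthens the plurisubharmonicity of $u_f$ for convex $f$, which was proved in \cite{BHH}.

\begin{lemma}\label{lem:convex}
If $f$ is a $K$-invariant convex function on $\fp$, then $u_f\circ\sigma$ is convex. For $f(Y)=|Y|^2/2$ we have $(u_f\circ\sigma)''\ge B(Y',s(T)Y')$.
\end{lemma}

\begin{proof}
After convolution with a radial function we may assume that $f$ is smooth. Let $H:=\grad f(Y)$, and let $L\ge0$ be the Hessian of $f$ at $Y$. By $K$-invariance, $[Y,\grad f(Y)]=0$ for all $Y\in\fp$. Differentiating this identity we get $TL=\ad H$ on $\fp$. Hence $T^2L=\ad Y\ad H$ is symmetric on $\fp$, so $L$ commutes with $T^2$.

Since $TH=0$, formula \eqref{eq:v} gives
$$
(u_f\circ\sigma)'=B(H,Y')=\im B(H,v)=B(\Ad(g)H,\im Z).
$$
Next, $(\Ad(g)H)'=\Ad(g)(LY'+[A,H])=\Ad(g)(LY'-TLA)$, and
$$
\Ad(g)^{-1}\im Z=\im(e^{iT}v)=s(T)(Y'+TA).
$$
The spaces $\fp$ and $\fk$ are $B$-orthogonal and $T$ is $B$-skew. Therefore
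$$
(u_f\circ\sigma)''=B(LY',s(T)Y')+B(LA,T^2s(T)A).
$$
Both terms are non-negative, because $L$ commutes with $T^2$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\omega\subset\Omega$ be compact, convex and $K$-invariant, let $E\subset\Xi_\omega$ be compact, and let $C>0$. The segments in $\Xi$ with $\sigma(0)\in E$, $\sigma(1)\in\Xi_\omega$ and $\re B(Z,Z)\le C$ form a relatively compact subset of $\mathcal S$.
\end{lemma}

\begin{proof}
The constants below depend only on $\omega$ and $C$. We may assume that $Z\ne0$. Lemma~\ref{lem:convex}, applied to the distance from $\omega$, shows that $Y(t)\in\omega$ for all $t$. So $\cos T$, $\sin T/T$ and $s(T)$ are uniformly positive definite on $\fp$.

Since $|\re v|^2-|\im v|^2=\re B(Z,Z)\le C$, we have $|v|^2\le C+2|Y'|^2$. For $u(t)=|Y(t)|^2/2$, integration by parts gives $\int_0^1t(1-t)u''\,dt\le u(0)+u(1)$. By Lemma~\ref{lem:convex},
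\begin{equation}\label{eq:energy}
\int_0^1t(1-t)|v(t)|^2dt\le C_1 .
\end{equation}
Furthermore $v'=-[h^{-1}h',v]$, so \eqref{eq:mc} and \eqref{eq:v} yield $|v'|\le C_2|v|^2$. In other words, $1/|v|$ is $C_2$-Lipschitz. For $t_0\le1/2$ we restrict \eqref{eq:energy} to $[t_0,t_0+1/4]$, and for $t_0\geq1/2$ to $[t_0-1/4,t_0]$. In both cases
$$
\frac14\int_0^{1/4}\frac{\tau\,d\tau}{(|v(t_0)|^{-1}+C_2\tau)^2}\le C_1 .
$$
The left side tends to infinity with $|v(t_0)|$. Thus $v$, and with it $A=g^{-1}g'$, is uniformly bounded on $[0,1]$. So our segments have bounded initial vectors and stay in a fixed compact subset of $\Xi$.
\end{proof}

\begin{lemma}\label{lem:unique}
For every $K$-invariant convex domain $\omega\subset\Omega$ the domain $\Xi_\omega$ is $\nabla$-convex. Moreover, the map $z\mapsto\theta_z$ is injective on $\Xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:convex}, a segment in $\Xi$ with ends in $\Xi_\omega$ lies in $\Xi_\omega$. So it suffices to treat $\omega=\Omega$. If a segment joins $z$ to $w$, then $e^{2\ad Z}=\theta_w\theta_z$. When $z$ and $w$ stay in a compact set, the eigenvalues $\lambda$ of $\ad Z$ therefore have bounded real parts, and
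$$
\re B(Z,Z)=\sum\re(\lambda^2)\le\sum(\re\lambda)^2
$$
is bounded above. By Lemma~\ref{lem:compact} the holomorphic map $\mathcal S\to\Xi\times\Xi$ is proper. Its fibres are compact analytic subsets of vector spaces, hence finite. The manifold $\mathcal S$ is connected, being fibrewise starlike. So the map is a finite branched covering.

A segment from $o$ to $o$ has $Y\equiv0$ by Lemma~\ref{lem:convex}. It is thus a geodesic loop in $X$, so it is constant. At the constant segment the covering is unbranched. Hence its degree is one, and it is biholomorphic.

Suppose that $\theta_z=\theta_w$ and $Z:=\Lambda_z(w)\ne0$. Then $e^{2\ad Z}=\id$, so $\ad Z$ has an eigenvector $\xi$ with eigenvalue $\lambda\in\pi i\mathbb Z\setminus\{0\}$. The vector $\theta_z\xi$ has eigenvalue $-\lambda$. Hence $\xi-\theta_z\xi\in\fp_z$ is a non-zero element of the kernel of \eqref{eq:dexp}, which contradicts the first assertion.
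\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:polar}, $D=\Xi_\omega$ for an open $K$-invariant set $\omega\ni0$. The intersection of $\omega$ with a closed Weyl chamber is a continuous image of $D$ and contains $0$, so $\omega\cap\fa$ is connected. The map $\zeta\mapsto\exp(\zeta)\cdot o$ embeds the tube $\fa+i(\omega\cap\fa)$ as a closed submanifold of the Stein manifold $D$. By Bochner's tube theorem $\omega\cap\fa$ is convex. By Kostant's linear convexity theorem $\omega$ is convex as well. Thus $D$ is $\nabla$-convex.

We check that the Kobayashi balls about $o$ are relatively compact. Let $f$ be the Minkowski functional of $\omega$ and put $u:=u_f$. For the segment from $o$ to $z\in D$, with $g(0)=1$, we have $Y(0)=0$ and $Y'(0)=\im\Lambda_o(z)$. Lemma~\ref{lem:convex} gives $f(\im\Lambda_o(z))\le u(z)<1$, so
\begin{equation}\label{eq:tube}
\Lambda_o(D)\subset\fp+i\omega .
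\end{equation}
This tube lies in a product of strips. Hence $D$ is hyperbolic and $\Lambda_o$ is bounded on Kobayashi balls.

Now let $x\in D$ and write $u(x)=1-\varepsilon$. Choose a smooth $K$-invariant convex function $f_1$ with $|f_1-f|<\varepsilon$. The function $F(z):=2\,\partial u_{f_1}(\Lambda_x(z))$ is holomorphic on $D$ and vanishes at $x$. By Lemma~\ref{lem:convex},
$$
\re F(z)\le u_{f_1}(z)-u_{f_1}(x)<u(z)-1+3\varepsilon .
$$
So $3\varepsilon-F$ maps $D$ to the right half-plane. Its real part equals $3\varepsilon$ at $x$ and exceeds $1$ at $o$. Consequently $k_D(o,x)\ge\frac12\log\frac1{3\varepsilon}$.

Each Kobayashi ball thus lies in $\Xi_{r\bar\omega}$ for some $r<1$. Lemma~\ref{lem:compact}, with $E=\{o\}$, shows that it is relatively compact in $D$. Proposition~\ref{prop:crit} now gives $c_D=\tilde k_D$. As $D$ is complete hyperbolic, both extremal problems have solutions for any two distinct points. By the Schwarz--Pick lemma their composition is an automorphism of $\DD$, so the extremal disc is a complex geodesic.
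\end{proof}

\section{Proof of Theorem~\ref{thm:models} -- the types $B$, $D$, $E$, $F$, $G$}

The argument is modelled on the work of Mok and Tsai \cite{MT}, who used boundary faces to prove the rigidity of convex realizations of bounded symmetric domains. We use an infinitesimal version of their idea, which needs no boundary values and survives passage to limits.

\begin{defin}
A holomorphic connection $\nabla'$ on $D$ is \emph{bounded} by a constant $C$ if
$$
\gamma_D\big(\psi(0);(\nabla'_{\psi'}\psi')(0)\big)\le C\qquad\text{for all }\psi\in\OO(\DD,D).
$$
\end{defin}

The next lemma uses the Koebe theorem in the same way as \cite{NPZ}.

\begin{lemma}\label{lem:flat}
If $\Xi$ is exhausted by domains biholomorphic to $\CC$-convex ones, then it carries a bounded flat holomorphic connection.
\end{lemma}

\begin{proof}
First we show that the standard connection of a $\CC$-convex domain $D\subset\CC^n$ is bounded by $16$. Recall that each point outside $D$ lies in a complex hyperplane missing $D$, and that the image of $D$ under a non-zero linear functional is simply connected (\cite{APS}, Theorems 2.3.9 and 2.3.6).

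Put $z=\psi(0)$ and $v=\psi''(0)$. If $z+\CC v\subset D$, then $\gamma_D(z;v)=0$. Otherwise choose $\tau$ of least modulus with $z+\tau v\notin D$, so that $\gamma_D(z;v)\le1/|\tau|$. Take a linear functional $\ell$ with $\ell(z+\tau v)\notin\ell(D)$; then $\ell(v)\ne0$. The function $\ell\circ\psi$ is subordinate to a Riemann map $\ell(z)+b_1\zeta+b_2\zeta^2+\cdots$ onto $\ell(D)$. The Schwarz--Pick lemma and the inequalities of Bieberbach and Koebe give
$$
|\ell(v)|/2\le\max(|b_1|,|b_2|)\le2|b_1|\le8|\tau|\,|\ell(v)| .
$$
Hence $1/|\tau|\le16$.

Now let $D_j\subset\Xi$ be biholomorphic to $\CC$-convex domains, with each compact set contained in almost all $D_j$. Let $\nabla^j$ be the induced flat connections. We have $\gamma_{D_j}\ge\gamma_\Xi$, and $\gamma_\Xi$ is positive on non-zero vectors by \eqref{eq:tube}. Testing on small affine discs in charts, we see that the Christoffel symbols of $\nabla^j$ are locally uniformly bounded. A subsequence converges to a flat holomorphic connection on $\Xi$. Using the discs $\psi(r\,\cdot)$ and letting $r\to1$, we find that the limit is bounded by $16$.
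\end{proof}

In the next two lemmas $\fg$ is simple, $\Sigma$ is not of type $C_n$ or $BC_n$, and $\nabla'$ is a bounded holomorphic connection on $\Xi$. The difference $S:=\nabla'-\nabla$ is a symmetric holomorphic tensor. Put $Q(y):=S_o(y,y)$ for $y\in\fp_\CC$. Given a maximal abelian $\fa\subset\fp$, let $Q_\beta$ be the component of $Q$ in $(\fp_\beta)_\CC$. If all roots have the same length, we call them long.

\begin{lemma}\label{lem:face}
Let $\alpha$ be a long root and $y\in\ker\alpha\subset\fa$. Then $Q_\beta(y)=0$ for every root $\beta$ not orthogonal to $\alpha$.
\end{lemma}

\begin{proof}
Take $\xi\in\fg_\alpha$, normalized by $[\theta\xi,\xi]=H_\alpha$. The span of $\xi$, $\theta\xi$, $H_\alpha$ commutes with $y$. We identify it with $\mathfrak{su}(1,1)$ so that $H_\alpha=e_++e_-$, where
$$
e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}\in\fp_\CC,\qquad e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}\in\fp_\CC,\qquad e_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\in i\fk .
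$$
This gives a homomorphism $SL(2,\CC)\to G_\CC$ which maps $SU(1,1)$ into $G$. Let $\fp_\CC=\bigoplus_j\fp^j$ be the orthogonal decomposition into eigenspaces of $\ad e_0$. We write $w_j$ for the components of $w\in\fp_\CC$.

For $0\le t<\pi/4$ and $c=\cos2t$, multiplication of matrices shows that
$$
\exp(i\sin(2t)\,e_+)=g_t\exp(itH_\alpha)\begin{pmatrix}c^{-1/2}&0\\0&c^{1/2}\end{pmatrix},\qquad
g_t=\frac1{\sqrt c}\begin{pmatrix}\cos t&i\sin t\\-i\sin t&\cos t\end{pmatrix}
$$
(a similar identity underlies the unipotent parametrization of $\Xi$ in \cite{KO}). Conjugating by $\exp(i\RR e_0)$ we get, for every $\zeta\in\DD$,
\begin{equation}\label{eq:factor}
\exp(\zeta e_+)=g\exp(itH_\alpha)\exp(\eta e_0),
\end{equation}
where $g\in SU(1,1)$, $\sin 2t=|\zeta|$ and $|e^{\eta}|=(1-|\zeta|^2)^{-1/4}$. In particular $\varphi(\zeta):=\exp(\zeta e_+)\cdot o$ is an analytic disc in $\Xi$.

We estimate $\gamma_\Xi$ along $\varphi$ from below. For $Y\in\Omega$ and $T=\ad Y$, formula \eqref{eq:dexp} shows that the differential of $\Lambda_o$ sends $\exp(iY)_*w$ to $(T/\sin T)w$, a vector of norm at least $|w|$. By \eqref{eq:tube} there is $c_0>0$, independent of $Y$, with $\gamma_\Xi(\exp(iY)\cdot o;\exp(iY)_*w)\ge c_0|w|$. The $G$-invariance of $\gamma_\Xi$ and \eqref{eq:factor} yield
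\begin{equation}\label{eq:lower}
\gamma_\Xi\big(\varphi(\zeta);\exp(\zeta e_+)_*w\big)\ge c_0(1-|\zeta|^2)^{-j/4}|w_j|\qquad\text{for all } j .
\end{equation}

Rescale $y$ so that $|\beta(y)|<\pi/4$ for all roots $\beta$. As $\alpha$ is long, $|\beta(H_\alpha)|\le1$ for $\beta\ne\pm\alpha$. Hence $tH_\alpha+ry\in\Omega$ for $0\le t<\pi/4$ and $|r|<1$. Therefore
$$
\psi_\zeta(\tau):=\exp(\zeta e_+)\exp(\tau y)\cdot o=g\exp\big((\re\tau)y\big)\exp\big(i(tH_\alpha+(\im\tau)y)\big)\cdot o
$$
maps $\DD$ into $\Xi$ for each $\zeta\in\DD$. The $\nabla$-acceleration of $\psi_\zeta$ vanishes, so its $\nabla'$-acceleration at $0$ equals
$$
S_{\varphi(\zeta)}\big(\exp(\zeta e_+)_*y,\exp(\zeta e_+)_*y\big)=:\exp(\zeta e_+)_*w(\zeta).
$$
Here $w:\DD\to\fp_\CC$ is holomorphic and $w(0)=Q(y)$. Since $\nabla'$ is bounded, \eqref{eq:lower} gives $|w_j(\zeta)|\le C(1-|\zeta|^2)^{j/4}$. By the maximum principle $w_j\equiv0$ for $j>0$. Interchanging $e_+$ and $e_-$, which replaces $e_0$ by $-e_0$, we conclude that $Q(y)\in\fp^0$.

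So $Q(y)$ is fixed by $e^{\pi i\ad e_0}$. This operator equals $e^{\pi i\ad H_\alpha}$, both being induced by $-I\in SL(2,\CC)$. It acts by $-1$ on $\fp_\beta$ when $\beta(H_\alpha)=\pm1$, which proves the lemma for $\beta\ne\pm\alpha$. Finally, $Q(y)$ is $B$-orthogonal to $e_\pm$ and hence to $\xi-\theta\xi$. As $\xi$ was arbitrary, $Q_\alpha(y)=0$.
\end{proof}

\begin{lemma}\label{lem:tangent}
For each maximal abelian $\fa\subset\fp$ we have $Q(\fa_\CC)\subset\fa_\CC$, and the vector field $Q|_{\fa_\CC}$ is tangent to all root hyperplanes.
\end{lemma}

\begin{proof}
A quadratic form vanishing on three distinct hyperplanes is zero. By Lemma~\ref{lem:face}, $Q_\beta|_\fa=0$ as soon as $\beta$ is non-orthogonal to three pairwise non-proportional long roots. For the types under consideration every long root lies in a subsystem of type $A_2$, so it has this property. So does every short root of $B_n$ $(n\ge3)$ and of $F_4$, since such a root is conjugate to $\varepsilon_1$, for which we take $\varepsilon_1\pm\varepsilon_2$ and $\varepsilon_1+\varepsilon_3$.

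There remains a short root $\beta$ of $G_2$. For it Lemma~\ref{lem:face} provides two hyperplanes, and we find a third one. Choose a short root $\beta'$ such that $\alpha=\beta+\beta'$ is a long root. Let $y\in\ker\beta'$, $P\in\fp_\alpha$ and $W=\xi+\theta\xi$ with $\xi\in\fg_{\beta'}$. The subspace $e^{t\ad W}\fa$ is maximal abelian and contains $y$. The case of long roots, applied to it, gives $B(Q(y),e^{t\ad W}P)=0$ for all real $t$. Hence $B(Q(y),[W,P])=0$. The algebra $\fg$ is split or complex here, so $[\fg_{-\beta'},\fg_\alpha]=\fg_\beta$, while $\alpha+\beta'$ is not a root. Thus the vectors $[W,P]$ span $\fp_\beta$, and $Q_\beta$ vanishes on $\ker\beta'$. This proves the first assertion.

Now let $\beta$ be any root, $y\in\ker\beta$, and $W=\xi+\theta\xi$ with $0\ne\xi\in\fg_\beta$. By the first assertion $Q(y)\in e^{t\ad W}\fa_\CC$ for all real $t$. So $[Q(y),W]=\beta(Q(y))(\xi-\theta\xi)$ lies in $\fa_\CC$, which forces $\beta(Q(y))=0$.
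\end{proof}

We shall combine this with a theorem of K.~Saito (see \cite{OT}, Chapter 6): \emph{the polynomial vector fields on $\fa_\CC$ tangent to all root hyperplanes form a free module over the polynomial ring, and the gradients of the basic Weyl invariants are a basis.} An irreducible Weyl group has one basic invariant of degree two and none of degree one. It has a basic invariant of degree three only in type $A_n$, $n\ge2$, and then exactly one.

Recall also that two connections are \emph{projectively equivalent} if their difference has the form $\lambda(v)w+\lambda(w)v$ with a $1$-form $\lambda$. Their curvatures then agree on $(v_1,v_2,v_3)$ modulo $\spn(v_1,v_2,v_3)$.

\begin{proof}[Proof of Theorem~\ref{thm:models}(c)]
Suppose the contrary, and let $\nabla'$ be the flat connection from Lemma~\ref{lem:flat}. By Lemma~\ref{lem:tangent} and Saito's theorem, $Q(y)\in\CC y$ for $y$ in any maximal abelian subspace of $\fp$. So $Q(y)\wedge y=0$ on $\fp$, and hence on $\fp_\CC$. The $G$-translates of $\nabla'$ are bounded too. Thus $S(v,v)\wedge v=0$ at all points of $X$, and by the identity principle at all points of $\Xi$.

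This means that $\nabla$ is projectively equivalent to the flat connection $\nabla'$. In particular $R(H,P)P\in\spn(H,P)$ for all $H,P\in\fp$. But for $H\in\fa$ and $P=\xi-\theta\xi$, with $\xi\in\fg_\alpha$ normalized as in Lemma~\ref{lem:face}, we have
\begin{equation}\label{eq:curv}
R(H,P)P=-2\alpha(H)H_\alpha .
\end{equation}
Since $\dim\fa\ge2$, we may choose $H\notin\RR H_\alpha$ with $\alpha(H)\ne0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:models} -- the types $A$, $C$, $BC$}

\begin{proof}[Proof of Theorem~\ref{thm:models}(a)]
By \cite{BHH}, Proposition 8, if $X$ is a real form of a Hermitian symmetric space $N$ of noncompact type and $\operatorname{rank}N=2\operatorname{rank}X$, then $\Xi$ is biholomorphic to $N$. For Hermitian $X$ one takes $N=X\times\bar X$. The other algebras of type $C_n$ or $BC_n$ are $\mathfrak{so}(p,1)$, $\mathfrak{sp}(p,q)$, $\mathfrak{sp}(n,\CC)$ and $\mathfrak f_{4(-20)}$. For them one takes the spaces $N$ of $\mathfrak{so}(p,2)$, $\mathfrak{su}(2p,2q)$, $\mathfrak{sp}(2n,\RR)$ and $\mathfrak e_{6(-14)}$, respectively. The Harish-Chandra realization of $N$ is convex.
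\end{proof}

In the rest of the paper we use the following consequence of Lemma~\ref{lem:unique}.
\begin{itemize}
\item[$(*)$] A $G_\CC$-equivariant local biholomorphism defined on $G_\CC/K_\CC$ is injective on $\Xi$.
\end{itemize}
Indeed, the image of $z$ determines the isotropy algebra of $z$, and hence $\theta_z$.

\begin{proof}[Proof of Theorem~\ref{thm:models}(b)]
Here $\fg$ is $\mathfrak{sl}(n+1,\mathbb F)$, with $\mathbb F=\RR,\CC,\mathbb H$, or $\mathfrak e_{6(-26)}$. It acts on the corresponding Jordan algebra $V$ of Hermitian matrices of size $n+1\ge3$, octonionic in the last case (see \cite{FK}). Let $\mathbf 1$ be the unit of $V$ and $V^+$ the open positive cone. We identify $\fp$ with the traceless elements of $V$, acting by Jordan multiplication. The roots are then $(y_j-y_k)/2$, where $y_j$ are the eigenvalues of $y$. So $\Omega$ is given by $\max y_j-\min y_j<\pi$.

\emph{Step 1. A $\CC$-convex model.} The map $\Pi(h\cdot o):=[h\mathbf 1]\in\mathbb P(V_\CC)$ is locally biholomorphic, and by $(*)$ it is injective on $\Xi$. We claim that
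$$
\Pi(\Xi)=\mathcal P:=\{[z]:\ z\in V^++iV\}.
$$
For $y\in\Omega$ a unimodular multiple of $e^{iy}$ has its real part in $V^+$, so $\Pi(\Xi)\subset\mathcal P$. Conversely, a point of $V^++iV$ is a positive multiple of $g(\mathbf 1+ix)$ with $g\in G$ and $x\in V$. We can write $\mathbf 1+ix=e^{a+ib}$, where $a$ and $b$ are diagonal in a common Jordan frame and $b$ has eigenvalues in $(-\pi/2,\pi/2)$. Passing to the traceless parts of $a$ and $b$ proves the claim.

The cone $V^+$ is self-dual. By the separation theorem, $[z]\in\mathcal P$ if and only if $\tr(az)\ne0$ for all non-zero $a\in\overline{V^+}$. So $\mathcal P$ is the dual complement of a compact convex set and lies in the affine chart $\{\tr z\ne0\}$. By \cite{APS}, Theorem 2.3.9, it is $\CC$-convex.

\emph{Step 2. Uniqueness of the projective structure.} Let $J$ be the $G_\CC$-invariant tensor such that $J_o(x,y)$ is the traceless part of the Jordan product of $x$ and $y$. In the chart $\tr z=n+1$ the curve $[e^{ty}]$ has the expansion $\mathbf 1+ty+\frac12t^2J_o(y,y)+\cdots$. As $G_\CC$ acts projectively, $\nabla+J$ is projectively equivalent to the flat connection of this chart. The symmetry of $G_\CC/K_\CC$ about $o$ preserves $\Xi$ and $\nabla$, and it changes the sign of $J$.

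Let $\nabla'$ be a bounded flat connection on $\Xi$. We show that it is projectively equivalent to $\nabla+J$ or to $\nabla-J$. By Lemma~\ref{lem:tangent} and Saito's theorem, $Q(y)\wedge J_o(y,y)\wedge y=0$ on $\fp$, and so on $\fp_\CC$. Hence
$$
Q(y)\wedge y=c(y)\,J_o(y,y)\wedge y,
$$
where $c$ is holomorphic and homogeneous of degree zero outside the cone $\{J_o(y,y)\wedge y=0\}$. The elements of this cone satisfy quadratic equations. So the cone meets the two-dimensional space of matrices
$$
\begin{pmatrix}a&b&0\\b&0&b\\0&b&-a\end{pmatrix}\oplus0,\qquad a,b\in\CC,
$$
only at the origin, and its codimension is at least two. Therefore $c$ extends to $\fp_\CC$ and is constant. Translating by $G$ and using the identity principle as before, we see that $\nabla'$ is projectively equivalent to $\nabla+cJ$, where now $c\in\OO(\Xi)$.

Write $J_v=J(v,\cdot)$. The curvature of $\nabla+cJ$ is
$$
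R(v,w)+c^2[J_v,J_w]+dc(v)J_w-dc(w)J_v .
$$
Both $\nabla+cJ$ and $\nabla+J$ are projectively equivalent to flat connections, so at $o$
$$
(1-c^2)R(H,P)P+dc(H)J(P,P)-dc(P)J(H,P)\in\spn(H,P).
$$
Take $H$ and $P$ as in \eqref{eq:curv}. Then $J(H,P)\in\RR P$. Since $n\ge2$, the vector $J(P,P)$ is a non-zero element of $\fa$ orthogonal to $H_\alpha$. We get
$$
-2(1-c^2)\alpha(H)H_\alpha+dc(H)J(P,P)\in\CC H,\qquad H\in\fa .
$$
The choice $H=H_\alpha$ gives $dc(H_\alpha)=0$ for all $\alpha$, so $dc|_\fa=0$. A generic $H$ then gives $c(o)^2=1$. The same holds at all points of $X$, whence $c\equiv1$ or $c\equiv-1$.

\emph{Step 3. There is no convex exhaustion.} Suppose that the domains $D_j$ in the proof of Lemma~\ref{lem:flat} admit biholomorphisms $\Phi_j$ onto convex domains. We pass to a limit as in \cite{Fr}. Normalize by $\Phi_j(o)=0$ and $d\Phi_j(o)=\id$. The form $d\Phi_j$ is $\nabla^j$-parallel, and $\nabla^j\to\nabla'$ along a subsequence. So $\Phi_j$ converges to a local biholomorphism $\Phi:\Xi\to\fp_\CC$ inducing $\nabla'$, which is injective by Hurwitz's theorem.

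For $t\in[0,1]$ the maps $(z,w)\mapsto\Phi_j^{-1}(t\Phi_j(z)+(1-t)\Phi_j(w))$ send $(o,o)$ to $o$. As $\Xi$ is complete hyperbolic, a subsequence converges to a map with values in $\Xi$. Hence $\Phi(\Xi)$ is convex.

By Step 2, after composing with the symmetry about $o$ if necessary, $\Phi\circ\Pi^{-1}$ sends germs of complex lines to germs of complex lines. It is therefore a projective transformation. But $\mathcal P$ contains all points $[\mathbf 1+\tau y]$ with $y\in\fp$ and $\tau\in\CC\setminus\RR$, so it contains a dense subset of a projective line. The convex domain $\Phi(\Xi)$ then contains a complex line, which contradicts hyperbolicity.
\end{proof}

\section{$\MM_{p,q}$ is a crown}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Let $\fg=\mathfrak{so}(q,p)$ act on $\CC^q\times\CC^p$, preserving the bilinear form $x\cdot x-y\cdot y$. We identify $Z\in\CC^{p\times q}$ with its graph, a point of the Grassmannian of $q$-planes. The spaces $N_\Delta=\{(\Delta y,y):y\in\CC^p\}$, with $\Delta$ real and $\|\Delta\|\le1$, are the complexifications of the maximal non-positive real subspaces. So $G$ permutes them. The set $\MM_{p,q}$ consists of the $q$-planes transversal to all $N_\Delta$. Thus it is open and $G$-invariant. It is starlike, hence connected. The map $\Pi(h\cdot o):=h\cdot0$ to the Grassmannian is locally biholomorphic, and by $(*)$ it is injective on $\Xi$. We show that $\Pi(\Xi)=\MM_{p,q}$.

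Identify $\fp$ with $\RR^{p\times q}$ and denote singular values by $s_1\ge s_2\ge\cdots$, with $s_2=0$ if $\min(p,q)=1$. Then $\Omega=\{s_1+s_2<\pi/2\}$. For $Y\in\Omega$ we have $\Pi(\exp(iY)\cdot o)=iL$, where the real matrix $L$ is obtained from $Y$ by replacing the singular values with their tangents. So
$$
\Pi(\exp(i\Omega)\cdot o)=\{iL:\ L\in\RR^{p\times q},\ s_1(L)s_2(L)<1\}.
$$
This is exactly the set of purely imaginary points of $\MM_{p,q}$. Indeed, if $\det(I-i\Delta L)=0$, then the real matrix $\Delta L$ has both eigenvalues $\pm i$, so $1\le\|\bigwedge^2(\Delta L)\|\le s_1s_2$. Conversely, if $s_1s_2\ge1$, then the determinant vanishes when $\Delta$ is $(s_1s_2)^{-1/2}$ times a rotation through a right angle between the two leading singular planes. In particular $\Pi(\Xi)\subset\MM_{p,q}$.

It remains to see that the open set $\Pi(\Xi)$ is closed in $\MM_{p,q}$. Consider the continuous function
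$$
\rho(Z,W):=\max_{\Delta,\Delta'}\left|\frac{\det(I-\Delta Z)\det(I-\Delta'W)}{\det(I-\Delta'Z)\det(I-\Delta W)}\right|,\qquad Z,W\in\MM_{p,q},
$$
where $\Delta,\Delta'$ run over the real contractions. The quotient is the determinantal cross-ratio of the subspaces $Z$, $W$, $N_\Delta$, $N_{\Delta'}$, so $\rho$ is $G$-invariant.

Let $Z_j=g_j\cdot(iL_j)\in\Pi(\Xi)$ converge to $Z\in\MM_{p,q}$. The point $x_j:=g_j^{-1}\cdot0$ lies in $\Pi(X)$, which is the open unit ball of $\RR^{p\times q}$. We have $\rho(iL_j,x_j)=\rho(Z_j,0)\le C$. Take $\Delta'=0$, and take $\Delta$ of rank one with $\tr(\Delta x_j)=\|x_j\|$. Then
$$
C\ge\frac{|1-i\tr(\Delta L_j)|}{1-\|x_j\|}\ge\frac1{1-\|x_j\|}.
$$
So the points $x_j$ stay in a compact part of $\Pi(X)$, and a subsequence of $(g_j)$ converges to some $g\in G$. Along it $iL_j\to g^{-1}\cdot Z$, which is thus a purely imaginary point of $\MM_{p,q}$. Hence $Z\in\Pi(\Xi)$.

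The Lempert property now follows from Theorem~\ref{thm:main}. With $r=\min(p,q)$, the restricted root system is $B_r$ for $p\ne q$ and $D_r$ for $p=q$. The algebra is simple unless $p=q=2$, in which case the crown is $\DD^4$. Theorem~\ref{thm:models} gives the remaining assertions.
\end{proof}

\end{document}
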